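\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Harmonic measure on critical branching trees with arbitrarily heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simple random walk on a critical Galton--Watson tree enters generation $n$ through a small set of particles. Under the Zolotarev--Slack condition with $\alpha\in(0,1]$ this set is known to have size about $n^{\delta_\alpha}$. We answer a question of Lin by proving that $\delta_\alpha$ is strictly decreasing. Our main result needs no regularity or moment condition: for every critical reproduction law, $\exp\{(\frac12+o(1))(\ln n)^2/\ln\ln n\}$ particles carry the harmonic measure. The constant $\frac12$ is attained along a subsequence by a law with $\alpha=0$.
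\end{abstract}

\section{Introduction}

A Galton--Watson tree records the descendants of one ancestor when all particles produce independent numbers of daughters, distributed as a random variable $\nu$. We consider the critical case $\Ex[\nu]=1$, $\Prob(\nu=1)<1$. Let $Z_n$ be the size of generation $n$, put $Q_n=\Prob(Z_n>0)$, and write $\Prob_n$ for probability conditioned on $Z_n>0$. Start a simple random walk at the ancestor and let $X$ be the first particle of generation $n$ that it visits. The law $\mu=\mu_n$ of $X$ given the tree is the \emph{harmonic measure}. The random variable $1/\mu(X)$ tells how many particles effectively carry it.

The known results on $\mu(X)$ assume that $f(s)=\Ex[s^\nu]$ obeys the Zolotarev--Slack condition (see \cite{Sl})
\begin{equation}\label{alpha}
f(s)=s+(1-s)^{1+\alpha}L\left(\frac1{1-s}\right)
\end{equation}
with $L$ slowly varying and $0<\alpha\le1$. The branches reaching generation $n$ then approach, after scaling, the following continuous tree. It starts with one particle at height 0. A particle born at height $x$ dies at a height uniformly distributed over $[x,1]$ and leaves $\nu_\alpha$ daughters, where
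\[
\Ex[(1-u)^{\nu_\alpha}]=1-u-\psi_\alpha(u),\qquad \psi_\alpha(u)=u(1-u^\alpha)/\alpha .
\]
With $\psi_0(u)=-u\ln u$ this tree is also defined for $\alpha=0$. Give it unit resistance per unit length and let $\cC_\alpha\ge1$ be the conductance between the root and height 1. Splitting at the first branching point gives
\begin{equation}\label{rde}
\cC_\alpha\overset{d}{=}(1-\omega+\omega/S)^{-1},
\end{equation}
where $S$ is the sum of $\nu_\alpha$ independent copies of $\cC_\alpha$, and $\omega$ is uniform on $[0,1]$ and independent of $S$.

Curien and Le Gall \cite{CLG} for finite variance, and Lin \cite{L1} for all $0<\alpha\le1$, proved that $-\ln\mu(X)/\ln n\to\delta_\alpha$ in $\Prob_n$-probability, where
\begin{equation}\label{delta}
\frac1{1+2\delta_\alpha}=\frac1{\Ex[\cC_\alpha]^2}\,\Ex\left[\frac{\cC_\alpha\cC_\alpha'}{\cC_\alpha+\cC_\alpha'-1}\right]
\end{equation}
and $\cC'_\alpha$ is an independent copy of $\cC_\alpha$. (In \cite{L1} this constant is called $\beta_{1+\alpha}$.) It is also the Hausdorff dimension of the harmonic measure on the continuous tree, and $\delta_1\approx0.78$. Lin showed that $\delta_\alpha$ stays bounded as $\alpha\to0$, although $Z_n$ is roughly $n^{1/\alpha}$. Whether $\delta_\alpha$ is monotone was asked in \cite{L1} and again in \cite{L2}. Our first result gives the answer.

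\begin{theorem}\label{t1}
The function $\delta_\alpha$ defined by \eqref{delta} is finite and strictly decreasing on $[0,1]$, and $\delta_\alpha\to\delta_0$ as $\alpha\to0$.
\end{theorem}

So heavier tails spread the harmonic measure more widely, but for $\alpha>0$ never over more than $n^{\delta_0}$ particles. One could expect a polynomial bound for all critical laws. This is false, and the exact replacement is the main result of the paper.

Our starting point is the method by which Lager{\aa}s and Sagitov \cite{LS} found the genealogy in the case $\alpha=0$, following work of Zubkov \cite{Zu} and of Nagaev and Wachtel \cite{NW}. In continuous time the function $\pi(s)=\int_0^sdv/(f(v)-v)$ turns the evolution of generating functions into a shift. It is used in \cite{LS} to rewrite a \emph{thinning} of the surviving branches as a \emph{delay} of the observation time. We show that this principle persists, as an inequality, for the conductance of the tree (Lemma \ref{delay}), and that it controls the small values of $\mu$ (Lemma \ref{small}). A function in the proof of Theorem \ref{t1} is the derivative of a similar change of variable for the limit tree.

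Section \ref{s2} states the general bound, Theorem \ref{t2}, and its sharpness, Theorem \ref{t3}. Section \ref{s3} contains six lemmas, from which the three theorems are derived in Section \ref{s4}.

\section{Limit theorems for a general reproduction law}\label{s2}

The reproduction law enters through the hazard rate of the extinction time,
\[
h_k=1-Q_{k+1}/Q_k,
\]
which decreases to zero. Put
\begin{align*}
H_n&=\frac{\ln\ln n}{(\ln n)^2}\,\ln\frac1{\mu(X)},\\
a_n&=\frac1{(\ln n)^2}\left(\int_1^n\ln\frac{h_{\lfloor t\rfloor}}{h_n}\,\frac{dt}t-\frac12\Big(\ln\frac{h_0}{h_n}\Big)^2\right).
\end{align*}

\begin{theorem}\label{t2}
If $\Ex[\nu]=1$ and $\Prob(\nu=1)<1$, then for every $\epsilon>0$
\begin{equation}\label{main}
\Prob_n(H_n\le a_n+\epsilon)\to1,\quad n\to\infty .
\end{equation}
Moreover, $\limsup a_n\le\frac12$ and $\liminf a_n\le\frac18$.
\end{theorem}

At most $M$ particles can have mass $1/M$ or more. Hence, with probability tending to one, all but a vanishing part of the harmonic measure sits on
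\[
\exp\left\{\Big(\frac12+\epsilon\Big)\frac{(\ln n)^2}{\ln\ln n}\right\}
\]
particles or fewer. Along a suitable deterministic subsequence $\frac12$ can be replaced by $\frac18$. Neither constant can be lowered.

\begin{theorem}\label{t3}
For each of the following statements there is a critical reproduction law for which it holds. The tail $\Prob(\nu>k)$ of this law varies regularly with index $-1$, and \eqref{alpha} is satisfied with $\alpha=0$.
\begin{itemize}
\item[(i)] For a given $\beta>0$, we have $L(x)=(\ln x)^{-\beta+o(1)}$ and
\[
H_n\to\frac{\beta}{2(1+\beta)^2}\quad\text{in $\Prob_n$-probability as }n\to\infty.
\]
\item[(ii)] $H_n\to\frac12$ in $\Prob_n$-probability along a subsequence.
\end{itemize}
\end{theorem}

In example (i), every set of polynomially many particles has vanishing harmonic measure. The mechanism can be described informally as follows. Suppose that $h_k$ drops quickly by a factor somewhat larger than $\ln n$, down to a value $h$. A typical surviving branch then splits into more than $n$ branches at distance about $k$ from generation $n$. These conduct so well that the walk treats them as a boundary, and the choice of where to cross it contributes about $\ln(kh)$ to $-\ln\mu(X)$. There is room for at most about $\ln n/\ln\ln n$ such drops. Theorem \ref{t2} says that no other behavior of $h_k$ contributes more.

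\textbf{Remarks} Suppose that $\alpha=0$ and $L(x)=(\ln x)^{-\beta+o(1)}$. Then $q_n=-\ln Q_n$ satisfies $q_{n+1}-q_n\sim h_n=q_n^{-\beta+o(1)}$, whence $h_n=n^{-\beta/(1+\beta)+o(1)}$ and $a_n\to\frac12\beta(1+\beta)^{-2}$. So the law in (i) is extremal in its class for every $\beta$. The maximum $\frac18$ occurs at $\beta=1$. The same function $\beta(1+\beta)^{-2}$ appears in \cite{LS} as the growth index of the logarithm of the population size.

The laws in Theorem \ref{t3} do not satisfy Zubkov's condition that $L(e^x)$ be regularly varying. We do not determine the exact order of $\ln\mu(X)$ under that condition.

\section{Preliminary results}\label{s3}

The first lemma concerns the continuous tree. For $\alpha>0$, equation \eqref{ode} and the finiteness of the mean are in \cite{CLG} and \cite{L1}. The latter paper also uses $\cC_0$ as a majorant.

\begin{lemma}\label{lode}
Let $0\le\alpha\le1$ and $U(x)=1-\Ex[e^{-x\cC_\alpha}]$. Then $\Ex[\cC_\alpha]<\infty$ and
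\begin{equation}\label{ode}
x(U''+U')=-\psi_\alpha(U),\quad x>0.
\end{equation}
The positive function $V=U'/\psi_\alpha(U)$ satisfies $xV(x)\to\alpha$ as $x\to0$ and $V(x)\to1$ as $x\to\infty$. Furthermore,
\begin{equation}\label{dV}
\frac1{1+2\delta_\alpha}=\int_0^\infty\exp\left(-x-2\int_0^x\frac{dy}{yV(y)}\right)dx.
\end{equation}
\end{lemma}

\begin{proof}
The function $c(t)=(1-t+t/S)^{-1}$ solves $tc'=c^2-c$. Integrating the derivative of $te^{-xc(t)}$ gives
\[
e^{-xS}=\int_0^1e^{-xc(t)}\big(1-xc(t)^2+xc(t)\big)dt.
\]
By \eqref{rde}, taking expectations yields $1-U-\psi_\alpha(U)=1-U+x(U''+U')$, which is \eqref{ode}.

Also by \eqref{rde}, $\cC_\alpha$ is stochastically smaller than $1/\omega$. So $1-e^{-x}\le U(x)\le x(1-\ln x)$ for $x\le1$. As $\psi_\alpha\le\psi_0$, we get $(e^xU')'=-e^x\psi_\alpha(U)/x=O(\ln^2x)$ near zero. This is integrable, so $\Ex[\cC_\alpha]=U'(0+)<\infty$. Therefore $xU'/U\to1$ and $xV\to\alpha$ as $x\to0$.

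As $x\to\infty$ we have $\psi_\alpha(U)\sim1-U$, so $V\sim\Ex[\cC_\alpha e^{-x\cC_\alpha}]/\Ex[e^{-x\cC_\alpha}]$. This tends to the essential infimum of $\cC_\alpha$, which is 1. Finally, the right side of \eqref{delta} equals $\int_0^\infty e^x(U'(x)/U'(0))^2dx$, while $(\ln(e^xU'))'=-1/(xV)$ by \eqref{ode}. This gives \eqref{dV}.
\end{proof}

In the rest of this section $\nu$ has an arbitrary critical law. Let $\Phi(x)=1-f(1-x)$, and let $\Phi_d$ be its $d$-th iterate. These functions are increasing and concave on $[0,1]$, vanish at zero, and satisfy $\Phi_d(Q_k)=Q_{k+d}$. The function
\begin{equation}\label{h}
h(x)=1-\frac{\Phi(x)}x=\sum_{k\ge1}\Prob(\nu>k)\big(1-(1-x)^k\big)
\end{equation}
is continuous, strictly increasing and concave, with $h(0)=0$ and $h(Q_k)=h_k$. Concavity gives $h_{k+1}\ge(1-h_k)h_k$. So with $\kappa=1/\Prob(\nu>0)=1/(1-h_0)$ we have
\begin{equation}\label{kappa}
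h_{k+1}\ge\frac{h_k}\kappa,\qquad \frac1{h_{k+1}}\le\frac1{h_k}+\kappa,\qquad e^{-\kappa h(x)}\le1-h(x)\le e^{-h(x)}.
\end{equation}

We use standard facts on electrical networks, for which see \cite{LP}. All edges have unit resistance. Put
\[
\chi_R(c)=\frac c{1+Rc},\qquad \varphi_R(c)=R\chi_R(c),\qquad\varphi_\infty(c)=\mathbf 1_{\{c>0\}},
\]
and note that $\chi_a\circ\chi_b=\chi_{a+b}$. A particle $z$ of generation $n-k$ is said to have \emph{rank} $k$. Let $T(z)$ be the tree of its descendants up to generation $n$. Attach an extra edge below $z$, and let $C(z)$ be the conductance between the free end of this edge and generation $n$. Then $C(z)=1$ at rank 0, and otherwise $C(z)=\chi_1(S(z))$, where $S(z)$ is the sum of $C$ over the daughters of $z$. If $C(z)>0$, then $1/(k+1)\le C(z)\le1$. Since $\chi_R$ is subadditive, induction on $d$ gives
\begin{equation}\label{sub}
C(z)\ge\chi_d\Big(\sum_vC(v)\Big),
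\end{equation}
the sum being over the descendants of $z$ of rank $k-d$. We write $C_k$ for a variable with the unconditional law of $C(z)$ at rank $k$, and set $u_k(R)=\Ex[\varphi_R(C_k)]$. This is increasing in $R$.

Let $X_k$ be the ancestor of $X$ of rank $k$, and let $\mu(z)$ be the mass of the descendants of $z$. For a descendant $v$ of $z$, the ratio $\mu(v|z)=\mu(v)/\mu(z)$ is the part of the unit current in $T(z)$ that passes through $v$. For a daughter it equals $C(v)/S(z)$; this is the flow rule of \cite{LPP}. Multiplying along the ancestral line and using $C/S=1-C$, we find
\begin{equation}\label{prod}
\mu(X)=\frac1{C(X_n)}\prod_{k=1}^n(1-C(X_k)).
\end{equation}

For $0<R\le\infty$ let $\Prob_k^R$ be the following law of a tree with a marked particle. The tree has $k$ generations after the root and has density $\varphi_R(C_k)/u_k(R)$ with respect to the Galton--Watson law. The mark is drawn from its harmonic measure.

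\begin{lemma}\label{mix}
Under $\Prob_n$, the law of $(T(X_k),X)$ is a mixture of the laws $\Prob_k^R$, $0<R\le\infty$. In particular, $C(X_k)$ is stochastically larger than $C_k$ conditioned on $C_k>0$.
\end{lemma}

\begin{proof}
For $k=n$ take $R=\infty$. Otherwise fix a possible particle $z$ of rank $k$, and condition on its existence and on the tree outside $T(z)$. If that outer tree does not reach generation $n$, then $\mu(z)=\varphi_\infty(C(z))$, with the convention $\mu=0$ on extinction.

If it does, let $1/R$ be the conductance in the outer tree between the mother of $z$ and generation $n$. Let $p$ be the probability that the walk visits the mother before generation $n$. Neither $p$ nor $R$ depends on $T(z)$. An excursion from the mother reaches generation $n$ inside or outside $T(z)$ with probabilities proportional to $C(z)$ and $1/R$. Thus $\mu(z)=p\varphi_R(C(z))$.

As $T(z)$ is an independent Galton--Watson tree, summing over $z$ proves the first assertion. The second holds because $\varphi_R$ is increasing.
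\end{proof}

The next two lemmas use $U_k(x)=\Ex[1-e^{-xC_k}]\le Q_k$ and the formula
\begin{equation}\label{lap}
\varphi_R(c)=\int_0^\infty(1-e^{-Rxc})e^{-x}dx.
\end{equation}

\begin{lemma}\label{ineq}
For $0<r<\infty$ and $d\ge1$,
\begin{align}
\frac{r\,\Ex[C_k]}{u_k(r)}&\le\Big(1+\frac rd\Big)\frac{Q_{k-d}}{Q_k},\quad k\ge d,\label{ia}\\
u_{k+d}(r)&\ge\frac{\Phi_d(u_k(r))}{2(1+d/r)},\quad k\ge0.\label{ib}
\end{align}
\end{lemma}

\begin{proof}
If $z$ has rank $j+1$, then $\chi_R(C(z))=\chi_{R+1}(S(z))$, and $\Ex[1-e^{-xS(z)}]=\Phi(U_j(x))$ lies between $(1-h_j)U_j(x)$ and $U_j(x)$. Applying \eqref{lap} and iterating, we get for $R\ge0$
\[
\frac{Q_k}{Q_{k-d}}\Ex[\chi_{R+d}(C_{k-d})]\le\Ex[\chi_R(C_k)]\le\Ex[\chi_{R+d}(C_{k-d})].
\]
Use the left inequality with $R=r$ and the right one with $R=0$. Since $\chi_d\le(1+r/d)\chi_{r+d}$, we obtain \eqref{ia}.

Now let $z$ have rank $k+d$, and let $\Sigma$ be the sum of $C$ over its descendants of rank $k$. By \eqref{sub} and the bounds $(1-e^{-t})/2\le t/(1+t)\le1-e^{-t}$,
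\[
(1+d/r)\varphi_r(C(z))\ge\varphi_{r+d}(\Sigma)\ge\tfrac12(1-e^{-r\Sigma}).
\]
The right side has mean $\frac12\Phi_d(U_k(r))\ge\frac12\Phi_d(u_k(r))$, which proves \eqref{ib}.
\end{proof}

\begin{lemma}\label{delay}
Let $0\le m\le k$ and $\Delta\ge0$ be integers, and put $y=Q_{m+\Delta}/Q_m$. In a Galton--Watson tree whose root has rank $k$, keep each particle of rank $m$ independently with probability $y$, and delete the others with their descendants. The resulting conductance $\tilde C_k$ satisfies
\[
\Ex[\varphi_R(\tilde C_k)]\le\Phi_\Delta(u_k(R)),\quad 0<R<\infty.
\]
\end{lemma}

\begin{proof}
Let $\xi_x$ be the sum of a Poisson$(x)$ number of independent standard exponential variables. Then $\Ex[e^{-s\xi_x}]=e^{-x\chi_1(s)}$, and therefore
\[
U_{j+1}(x)=\Ex[\Phi(U_j(\xi_x))].
\]
The functions $\tilde U_j(x)=\Ex[1-e^{-x\tilde C_j}]$, $j\ge m$, obey the same recursion and start from $\tilde U_m=yU_m$. The ratio $\Phi_\Delta(u)/u$ is nonincreasing and equals $y$ at $u=Q_m$. Hence $\tilde U_m\le\Phi_\Delta(U_m)$.

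Suppose that $\tilde U_j\le\Phi_\Delta(U_j)$. As $\Phi_\Delta$ commutes with $\Phi$ and is concave,
\[
\tilde U_{j+1}(x)\le\Ex[\Phi_\Delta(\Phi(U_j(\xi_x)))]\le\Phi_\Delta(U_{j+1}(x)).
\]
So $\tilde U_k\le\Phi_\Delta(U_k)$. Now use \eqref{lap} and Jensen's inequality once more.
\end{proof}

A current that is spread over many particles can be rerouted after thinning at little cost. The proof below does this by reweighting a flow, as in the second moment method for percolation on trees \cite{Ly}.

\begin{lemma}\label{small}
With $m,k,\Delta,y$ as in Lemma \ref{delay}, and $0<R\le k+1$,
\[
\Prob_k^R\left(C(X_k)\,\mu(X_m|X_k)\le\frac y{k+1}\right)\le\frac{3\,\Phi_\Delta(u_k(R))}{u_k(R)}.
\]
\end{lemma}

\begin{proof}
Fix a tree with root $z$ of rank $k$ and $C(z)>0$. Put a resistor $R$ in series with the edge below $z$, and apply unit voltage across the whole network. The current through a particle $v$ of rank $m$ is
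\[
i(v)=\chi_R(C(z))\mu(v|z)\le C(z)\mu(v|z).
\]
Let $B$ be the set of such $v$ with $C(z)\mu(v|z)\le y/(k+1)$, and put $I=\sum_{v\in B}i(v)$. Set $I=0$ if $C(z)=0$. The probability in the lemma equals $R\,\Ex[I]/u_k(R)$.

Let $\theta_v$ be the flow that carries $i(v)$ from the source to $v$ and agrees with the actual current above $v$. Write $\mathcal E$ for energy. On every edge the flow $\theta=\sum_{v\in B}\theta_v$ lies between zero and the actual current. So $\mathcal E(\theta)$ is at most the sum over edges of $\theta$ times the voltage drop, and this sum is $I$. Each of the $k+1$ layers of edges carries a total of $i(v)$ under $\theta_v$. Hence for $v\in B$
\[
\mathcal E(\theta_v)\le(R+k+1)i(v)^2\le2y\,i(v).
\]

Let $e_v$ indicate that $v$ is kept. Then $\tilde\theta=y^{-1}\sum_{v\in B}e_v\theta_v$ is a flow in the thinned network. Given the tree, its strength $\tilde I$ has mean $I$, and its energy has mean
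\[
\mathcal E(\theta)+(y^{-1}-1)\sum_{v\in B}\mathcal E(\theta_v)\le3I.
\]
By Thomson's principle, with $0/0=0$,
\[
\chi_R(\tilde C_k)\ge\tilde I^2/\mathcal E(\tilde\theta)\ge\tfrac23\tilde I-\tfrac19\mathcal E(\tilde\theta).
\]
Thus $R\,\Ex[I]\le3\Ex[\varphi_R(\tilde C_k)]$, and Lemma \ref{delay} completes the proof.
\end{proof}

From now on
\[
\ell=\ln n,\qquad\lambda=\ln\ln n,\qquad\rho=\ell/\lambda^3 .
\]
We take $n$ large. How large, and the constants in $O(\cdot)$, depend only on the law of $\nu$.

\begin{lemma}\label{block}
Let $0\le m<m'\le n$ and $h_{m'-1}\ge h_m/\rho$. Outside an event of $\Prob_n$-probability $O(\ell^{-2})$,
\[
-\ln\mu(X_m|X_{m'})\le\ln(m'h_m)+O(\ell/\lambda).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: restricting $R$.} Put $r=\max(1,\ell^{-4}/h_m)$. By \eqref{kappa}, $r\le m+1$. We claim that for $m\le k\le n$ and every event $A$ concerning $(T(X_k),X)$,
\begin{equation}\label{red}
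r\,\Ex[C_k]\le2u_k(r),\qquad
\Prob_n(A)\le2\sup_{r\le R\le k+1}\Prob_k^R(A)+O(\ell^{-2}).
\end{equation}
By Lemma \ref{mix}, for the second bound it suffices to treat $\Prob_k^R$ with $R$ outside $[r,k+1]$. For $R>k+1$ we have $\varphi_{k+1}(C_k)\le\varphi_R(C_k)\le2\varphi_{k+1}(C_k)$, so $\Prob_k^R\le2\Prob_k^{k+1}$. For $0\le R\le1$ we have $\chi_1(C_k)\le\chi_R(C_k)\le2\chi_1(C_k)$. This proves \eqref{red} when $r=1$.

If $r>1$, take $d=\lceil\ell^{-2}/h_m\rceil\le2\ell^{-2}/h_m$. By \eqref{kappa} we have $d\le m$ and $h_{m-d}\le2h_m$, and so $Q_{k-d}/Q_k\le\exp(4\kappa\ell^{-2})$. Since $r/d\le\ell^{-2}$, \eqref{ia} gives $\Ex[C_k]/\Ex[\chi_r(C_k)]=1+O(\ell^{-2})$. For $R<r$ the inequalities $\chi_r(c)\le\chi_R(c)\le c$ now imply
\[
\Prob_k^R(A)\le\Prob_k^r(A)+\frac{\Ex[C_k-\chi_r(C_k)]}{\Ex[\chi_r(C_k)]}=\Prob_k^r(A)+O(\ell^{-2}).
\]
This proves \eqref{red}.

\emph{Step 2: from rank $m$ to an intermediate rank.} Define $x_*$ by $h(x_*)=h_m/(\rho\lambda)$. Let $k$ be the first integer in $[m,m']$ with $u_k(r)\le\ell^3x_*$, and let $k=m'$ if there is none. Put $\Delta=\lceil2\lambda/h(x_*)\rceil$ and $y=Q_{m+\Delta}/Q_m$. Then
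\begin{equation}\label{y}
-\ln y\le\kappa\Delta h_m=O(\rho\lambda^2)=O(\ell/\lambda).
\end{equation}
We show that outside an event of probability $O(\ell^{-2})$,
\begin{equation}\label{e1}
C(X_k)\,\mu(X_m|X_k)\ge y/(k+1).
\end{equation}
This always holds if $k=m$. If $k>m$, then $u_{k-1}(r)>\ell^3x_*$, and \eqref{ib} with $d=1$ gives $u_k(r)\ge u_{k-1}(r)/(4\kappa)\ge\ell^2x_*$. For $u\ge\ell^2x_*$ we have
\[
\Phi_\Delta(u)\le\max\big(x_*,\,ue^{-\Delta h(x_*)}\big)\le u\ell^{-2}.
\]
This applies to $u=u_k(R)$ for every $R\ge r$. So \eqref{e1} follows from Lemma \ref{small} and \eqref{red}.

\emph{Step 3: from rank $k$ to rank $m'$.} By criticality, the sum of $C$ over the rank $k$ descendants of a particle of rank $m'$ has mean $\Ex[C_k]$. As $\varphi_R\le1$, for $t>0$ and $R\ge r$ we get
\[
\Prob_{m'}^R\big(\mu(X_k|X_{m'})\le tC(X_k)\big)\le t\,\Ex[C_k]/u_{m'}(r).
\]
Together with \eqref{red} this shows that outside an event of probability $O(\ell^{-2})$,
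\begin{equation}\label{e2}
\mu(X_k|X_{m'})\ge\frac r{\ell^2}\,\frac{u_{m'}(r)}{u_k(r)}\,C(X_k).
\end{equation}

Next we check that
\begin{equation}\label{e3}
u_{m'}(r)/u_k(r)\ge e^{-O(\ell/\lambda)}.
\end{equation}
We may assume that $d=m'-k\ge1$, so that $u_k(r)\le\ell^3x_*$. Since $\varphi_r(C_k)\ge1/(k+2)$ on survival, $Q_k\le(n+2)\ell^3x_*$. On the other hand $h_{m'-1}\ge h_m/\rho>h(x_*)$, and therefore
\[
x_*\le Q_{m'-1}\le Q_ke^{-(d-1)h_m/\rho}.
\]
It follows that $d\le3\ell\rho/h_m$. Hence $d/r\le\ell^6$ and $dh(x_*)\le3\ell/\lambda$. By \eqref{kappa},
\[
\Phi_d(u_k(r))\ge\Phi_d(\ell^{-3}u_k(r))\ge\ell^{-3}u_k(r)e^{-\kappa dh(x_*)},
\]
and \eqref{ib} yields \eqref{e3}.

Finally, multiply \eqref{e1} and \eqref{e2}. The factor $C(X_k)$ cancels. The lemma follows from \eqref{y}, \eqref{e3}, and the bounds $r\ge\ell^{-4}/h_m$ and $k+1\le2m'$.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s4}

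\begin{proof}[Proof of Theorem \ref{t1}]
The function $V$ of Lemma \ref{lode} is the derivative of $\int_{1/2}^{U(x)}du/\psi_\alpha(u)$. Up to a constant, this integral is the $\pi$-transform of $1-U$ for the reproduction law $\nu_\alpha$. Put
\[
W=1+\psi_\alpha'(U)=(1+\alpha)\psi_\alpha(U)/U,\qquad c=\alpha/(1+\alpha).
\]
Then $W>0$, $1-cW=U^\alpha>0$, and $W\to0$ at infinity. Differentiating and using \eqref{ode}, we obtain
\[
V'=-\frac1x-V+(1-W)V^2,\qquad W'=-(1-cW)WV.
\]
Take $0\le\alpha_1<\alpha_2\le1$ and mark the corresponding quantities by the indices 1 and 2. The differences $D=V_1-V_2$ and $G=W_2-W_1$ satisfy
\begin{align*}
D'&=\big[(1-W_1)(V_1+V_2)-1\big]D+V_2^2\,G,\\
G'&=(1-c_1W_1)W_1\,D-V_2\big[1-c_1(W_1+W_2)\big]G+(c_2-c_1)W_2^2V_2.
\end{align*}
In this linear system the two off-diagonal coefficients and the last term are positive.

Since $xD(x)\to\alpha_1-\alpha_2<0$ as $x\to0$, the function $D$ is negative near zero. Suppose that it has a first zero $x_0$. Then $D'(x_0)\ge0$, so $G(x_0)\ge0$. Remove the diagonal terms by integrating factors and solve from $x_0$ by Picard iteration. All terms are nonnegative, and we find that $G>0$ and $D>0$ on $(x_0,\infty)$. The square bracket in the first equation tends to 1 at infinity. So $D$ is eventually positive and increasing, which contradicts $V_1,V_2\to1$. Therefore $V_1<V_2$ everywhere, and \eqref{dV} gives $\infty>\delta_{\alpha_1}>\delta_{\alpha_2}$.

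For the limit we use the nested coupling of \cite{L1}. As $\alpha\downarrow0$, the tail $\Prob(\nu_\alpha>k)=\frac1{k!}\prod_{i=1}^{k-1}(i-\alpha)$ increases to $\Prob(\nu_0>k)$. So we can build the trees with common lifetimes and with offspring numbers increasing to those for $\alpha=0$. The limit tree is finite below height $1-\epsilon$, since its number of branches at that height has generating function $1-(1-s)^\epsilon$ (see \cite{LS}). For small $\alpha$ the two trees therefore coincide below that height. Cutting a tree at height $1-\epsilon$ lowers its resistance by at most $\epsilon$, because a unit flow can be continued along single branches. Hence $\cC_\alpha\uparrow\cC_0$ almost surely, and dominated convergence in \eqref{delta} gives $\delta_\alpha\to\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $x\ge0$ put
\[
s(x)=\ln\frac{h_0}{h_{\lfloor e^x\rfloor}},\qquad A(x)=\int_0^x(s(x)-s(y))dy-\frac{s(x)^2}2 .
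\]
Then $A(x)=a_n(\ln n)^2$ for $\lfloor e^x\rfloor=n$, and $0\le s(x)\le x+O(1)$ by \eqref{kappa}.

Let $m_j$ be the smaller of $n$ and the first $k$ with $h_k\le h_0\rho^{-j}$. Let $J$ be the first $j$ with $m_j=n$. Since $\rho>\kappa$, \eqref{kappa} gives $0=m_0<\dots<m_J=n$ and
\[
J=s(\ell)/\ln\rho+O(1)=O(\ell/\lambda).
\]
For $j<J$ we have $h_{m_{j+1}-1}>h_0\rho^{-j-1}\ge h_{m_j}/\rho$, so Lemma \ref{block} applies to the pair $(m_j,m_{j+1})$. Summing over $j$, we get outside an event of probability $O(1/\ell)$
\[
-\ln\mu(X)\le\sum_{j=1}^J\ln m_j-\sum_{j=0}^{J-1}j\ln\rho+O(\ell^2/\lambda^2).
\]
For $0\le x<\ell$, the number of $j\in[1,J]$ with $\ln m_j>x$ is $(s(\ell)-s(x))/\ln\rho+O(1)$. The first sum is the integral of this number over $[0,\ell]$. The second sum is $s(\ell)^2/(2\ln\rho)+O(\ell)$. Thus
\[
-\ln\mu(X)\le A(\ell)/\ln\rho+O(\ell^2/\lambda^2).
\]
As $\ln\rho\sim\lambda$ and $A(\ell)=O(\ell^2)$, this proves \eqref{main}.

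The bound $A(x)\le xs(x)-s(x)^2/2\le x^2/2$ shows that $a_n\le\frac12$. Furthermore, by Fubini's theorem,
\[
\int_1^Y\frac{A(x)}{x^2}\,\frac{dx}x=\frac12\int_1^Y\frac{s(x)}x\Big(1-\frac{s(x)}x\Big)\frac{dx}x+O(1)\le\frac{\ln Y}8+O(1).
\]
Hence $\liminf a_n\le\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{The reproduction law.} Put $p_3=\frac14$ and $p_{j+1}=p_j/(j\ln^3j)$ for $j\ge3$. Then $\ln(1/p_j)\sim j\ln j$ and $\sum_{i\ge j}p_i\le2p_j$. Let $\tau_j\ge1$ be a nondecreasing sequence, to be chosen at the end, such that for large $j$
\begin{equation}\label{tau}
p_j\tau_j\ge j^4,\qquad\ln\tau_j\le j\ln^2j.
\end{equation}
Define
\[
w_j=\sum_{i=3}^jp_i\tau_i,\qquad\gamma(w)=\sum_{j\ge3}\frac{p_j}{2j}e^{-|w-w_j|/j},
\]
and set
\[
\Prob(\nu>0)=1-\int_0^\infty\gamma(w)dw,\qquad\Prob(\nu>k)=\int_k^{k+1}\gamma(\ln x)\frac{dx}x,\quad k\ge1.
\]
The function $\gamma(\ln x)/x$ decreases, and $\int\gamma\le\frac12$. So these numbers are nonincreasing with sum one. They define a critical law with $h_0\le\frac12$.

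For each $j$, the terms of $\gamma$ preceding the $j$-th are $o(\gamma(w))$ as $w\to\infty$. The remaining terms have logarithmic derivatives bounded by $1/j$. So $\gamma(\ln x)$ is slowly varying and $\Prob(\nu>k)\sim\gamma(\ln k)/k$. By \eqref{h},
\[
h(x)=x\sum_{k\ge0}(1-x)^k\sum_{i>k}\Prob(\nu>i).
\]
Karamata's theorems \cite[Prop.\ 1.5.9b, Cor.\ 1.7.3]{BGT} now show that $L(x)=h(1/x)$ is slowly varying. This is \eqref{alpha} with $\alpha=0$.

Put
\[
g(w)=h(e^{-w})=\int_0^\infty\big(1-(1-e^{-w})^{\lfloor e^v\rfloor}\big)\gamma(v)dv.
\]
The factor in front of $\gamma(v)$ is at least $1-e^{-1/2}>\frac13$ for $v\ge w$, and is always at most $\min(1,e^{v-w})$. Consequently
\begin{equation}\label{g}
g(w)\ge p_j/6\ \text{ for }0\le w\le w_j,\qquad g(w)\le3p_{j+1}\ \text{ for }w\ge w_j+j^3.
\end{equation}
The first bound holds for all $j$. The second holds for large $j$: the terms of $\gamma$ with index above $j$ contribute at most $2p_{j+1}$, and splitting the integral at $v=w-j^3/2$ shows that the others contribute at most $e^{-j^3/2}+e^{-j^2/2}$.

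\emph{The times of the drops.} Below $j\ge j_0$, with $j_0$ large. The sequence $q_k=-\ln Q_k$ satisfies $g(q_k)\le q_{k+1}-q_k\le2g(q_k)\le1$. Let $k_j$ and $t_j$ be the first times at which it is at least $w_j-j^3$ and $w_j+j^3$, respectively. By \eqref{tau} and \eqref{g},
\begin{equation}\label{times}
1+t_j-k_j\le2+\frac{12j^3}{p_{j+1}}\le\frac{j^5}{p_j},\qquad t_{j+1}-t_j\ge\frac{\tau_{j+1}}6,\qquad t_j\le8j\tau_j.
\end{equation}
For the last bound, note that $q_k$ spends at most $6\tau_i+1$ steps in $[w_{i-1},w_i)$, where $w_2=0$, and that $j^5/p_j\le j\tau_j$.

Consider a tree whose root has rank $t_j$. Let $N$ be the number of its particles of rank $k_j$ with descendants of rank 0. Put $y=1/(t_j+1)$ and $\Delta=\lceil6p_j^{-1}\ln(t_j+1)\rceil$. Since $\ln(t_j+1)\le2j\ln^2j\le j^3-1$, the first bound in \eqref{g} gives $Q_{k_j+\Delta}\le yQ_{k_j}$. Exchanging the thinning for a delay, as in \cite{LS}, we get
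\begin{align*}
\Ex[(1-y)^N|N>0]&=1-\frac{\Phi_{t_j-k_j}(yQ_{k_j})}{Q_{t_j}}\le1-\frac{Q_{t_j+\Delta}}{Q_{t_j}}\\
&\le3\Delta p_{j+1}=O(1/\ln j).
\end{align*}
As $(1-y)^{t_j}\ge1/e$, we have $\Prob(N\le t_j|N>0)=O(1/\ln j)$. If $N>t_j$, the conductances at rank $k_j$ add up to at least 1. By \eqref{sub} and \eqref{times}, the root then has conductance at least $p_jj^{-5}$. So by Lemma \ref{mix}, uniformly in $n\ge t_j$,
\begin{equation}\label{good}
\Prob_n\big(C(X_{t_j})<p_jj^{-5}\big)=O(1/\ln j).
\end{equation}

\emph{The lower bound.} By \eqref{sub}, $C(X_{t+i})\ge\chi_i(C(X_t))$. Hence, by telescoping,
\[
\prod_{i=1}^d(1-C(X_{t+i}))\le\frac1{1+dC(X_t)}.
\]
For $n\ge t_J$ it follows from \eqref{prod} and \eqref{times} that
\[
-\ln\mu(X)\ge\sum_{j=j_0}^{J-1}\ln\Big(1+\frac{\tau_j}6C(X_{t_j})\Big)-\ln(n+1).
\]
Each term is nonnegative. Outside the event in \eqref{good}, the $j$-th term is at least $\ln(p_j\tau_j)-\ln(6j^5)$. Put $B_J=\sum_{j=j_0}^{J-1}\ln(p_j\tau_j)$. By \eqref{good}, the sum of $\ln(p_j\tau_j)$ over the exceptional indices has mean $o(B_J)$. So for every $\epsilon>0$, with probability tending to one as $J\to\infty$, uniformly in $n\ge t_J$,
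\begin{equation}\label{low}
-\ln\mu(X)\ge(1-\epsilon)B_J-O(J\ln J)-\ln(n+1).
\end{equation}

For (i) take $\tau_j=p_j^{-(1+\beta)/\beta}$, which satisfies \eqref{tau}. Then $\ln w_j\sim\beta^{-1}j\ln j$, so \eqref{g} gives $L(e^w)=g(w)=w^{-\beta+o(1)}$. For $t_J\le n<t_{J+1}$, \eqref{g} and \eqref{times} give
\[
\ln n\sim\frac{1+\beta}\beta J\ln J,\qquad\ln\frac1{h_n}\sim J\ln J,\qquad B_J\sim\frac{J^2\ln J}{2\beta}.
\]
Both $a_n$ and $B_J\lambda/\ell^2$ therefore tend to $\frac12\beta(1+\beta)^{-2}$. Now (i) follows from \eqref{main} and \eqref{low}.

For (ii) let $J_0=2$, $J_1=3$, and $J_{i+1}=\lceil J_i\sqrt{\ln J_i}\,\rceil$ for $i\ge1$. Take $\tau_j=J_i^4/p_{J_i}$ for $J_{i-1}<j\le J_i$. Then $p_j\tau_j\ge j^4$ and $\ln\tau_j=O(j\ln^{3/2}j)$, so \eqref{tau} holds. Let $J=J_i$ and $n=t_J$. Then $\ln n\sim J\ln J$, and since $J_{i-1}=o(J)$,
\[
B_J\ge\sum_{J_{i-1}<j<J}\ln\frac{p_j}{p_J}\sim\frac{J^2\ln J}2\sim\frac{\ell^2}{2\lambda}.
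\]
Together with \eqref{low} and Theorem \ref{t2}, this shows that $H_n\to\frac12$ in probability along these values of $n$.
\end{proof}

\end{document}
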